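# Rate-independent stochastic evolution with $L^1$-type dissipation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct parametrized martingale solutions of rate-independent stochastic evolution equations whose dissipation potential is any continuous, nondegenerate, convex, one-homogeneous functional. The energy may be nonconvex. This covers $L^1$ dissipation, which Scarpa and Stefanelli left open, and recovers their theorem for the Hilbert norm with stronger conclusions. For a class of convex energies we prove pathwise uniqueness and strong existence. An example shows that the Hilbert arclength used previously can be infinite.

## 1. Known results and what is new

We study
$$du=dk+G(t,u)\,dW,\qquad \partial\Psi(\dot k)+D\Phi(u)\ni0,\qquad u(0)=u_0. \tag{1}$$
Here $\Phi$ is an energy on a Banach space $V$, and $\Psi$ is a one-homogeneous dissipation potential on a Hilbert space $H\supset V$.

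To my knowledge, the best existence result for (1) in infinite dimensions is due to Scarpa and Stefanelli [SS, Theorem 2.5]. It concerns the single potential $\Psi=\|\cdot\|_H$. It gives martingale solutions that are parametrized by $H$-arclength, are continuous in $H$, and satisfy an energy identity in expectation. The authors identify $L^1$-type dissipation as important in applications and beyond their method [SS, end of §3].

Without noise, such dissipations are treated in [MZ, MRS], using the reparametrization idea of [EM]. Other stochastic results concern rate-dependent dissipation [SS2, OSS], finite-dimensional reflection [GRR, GKV], or monotone variational inequalities [BR]. Problem (1) formally reduces to the last class when $\Phi$ is quadratic.

This paper proves the following.

1. **General dissipation (Theorem 1).** The potential $\Psi$ need not be symmetric or coercive on $H$. Solutions are strongly continuous in $V$, reach the final time, and satisfy the energy identity pathwise.
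2. **More energies.** The hypotheses contain those of [SS] (Corollary 2). They also admit the Allen–Cahn energy on $H^1_0$, which [SS] excludes.
3. **Strong solutions (Theorem 3).** A class of uniformly convex, possibly nonquadratic energies has pathwise unique, probabilistically strong solutions.
4. **The formulation must change (Proposition 4).** With $L^1$ dissipation, $k$ can have infinite $H$-variation on every time interval.

Our notion of solution is a stochastic version of the one in [MRS]. The main difficulty is that $k$ need not have a derivative that can be paired with $D\Phi(u)$, so Itô's formula is unavailable. We replace it by a lower bound on the Taylor remainder of $\Phi$, obtained from a conditional central limit theorem (§6).

## 2. Assumptions and results

Let $H,U$ be separable Hilbert spaces. Let $V$ be a separable reflexive Banach space, densely and compactly embedded in $H$, so that $V\subset H\subset V^*$. Write $|\cdot|$ and $\|\cdot\|$ for the norms of $H$ and $V$.

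Fix an orthonormal basis $(e_j)$ of $U$ and independent standard Gaussians $(\gamma_j)$. The space $\gamma(U,V)$ of radonifying operators has norm $\|\Gamma\|_\gamma^2=\mathbb E\|\sum_j\gamma_j\Gamma e_j\|^2$. It is the Hilbert–Schmidt class when $V$ is Hilbert. The Hilbert–Schmidt norm of operators $U\to H$ is written $|\cdot|_{HS}$.

**(A1)** $\Psi:H\to[0,\infty)$ is continuous, convex and positively one-homogeneous, and $\Psi(w)>0$ for $w\ne0$.

**(A2)** $\Phi:V\to[0,\infty)$ and $B=D\Phi:V\to V^*$ are Gâteaux differentiable, and $D^2\Phi:V\to\mathcal L(V,V^*)$ is continuous for the weak operator topology. For some $p\ge2$, $c>0$ and $\lambda,\kappa,C\ge0$,
$$\langle B(v)-B(w),v-w\rangle\ge c\|v-w\|^p-\lambda|v-w|^2,$$
$$\|D^2\Phi(v)\|\le C(1+\|v\|)^\kappa,\qquad \|v\|\le C(1+\Phi(v)).$$

Put $Q(v,\Gamma)=\sum_jD^2\Phi(v)[\Gamma e_j,\Gamma e_j]$. This equals $\mathbb E\,D^2\Phi(v)[Y,Y]$ for $Y=\sum_j\gamma_j\Gamma e_j$, so it is continuous on $V\times\gamma(U,V)$. Set
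$$q(t,v)=Q(v,G(t,v)),\qquad f(t,v)=G(t,v)^*B(v)\in U.$$

**(A3)** $G:[0,T]\times V\to\gamma(U,V)$ is continuous for the norm $|\cdot|_{HS}$, the function $q$ is continuous, and
$$\|G(t,v)\|_\gamma\le C(1+\|v\|)^\kappa,\qquad |G|_{HS}^2+|q|+|f|_U\le C(1+\Phi(v)).$$

Let $K=\partial\Psi(0)$, a bounded closed convex subset of $H$. Define
$$\sigma(v)=\operatorname{dist}_H(-B(v),K),\qquad R(w,v)=\Phi(w)-\Phi(v)-\langle B(v),w-v\rangle,$$
with $\sigma(v)=\infty$ if $B(v)\notin H$. Call $v$ *stable* if $\sigma(v)=0$.

**(A4)** At least one of the following holds.

- **(a)** $p=2$.
- **(b)** For each $\eta>0$ there is $\delta>0$ such that
$$|w|^2\le\eta(\|w\|^p+\Psi(w))\quad\text{if }w\in V,\ \Psi(w)\le\delta. \tag{N}$$
Moreover, if $v$ is stable, $\tau_n\downarrow0$, and $y_n,y\in V$ with $y_n\to y$ in $H$, then
$$\liminf_n\tau_n^{-2}R(v+\tau_ny_n,v)\ge\tfrac12D^2\Phi(v)[y,y]. \tag{E}$$
- **(c)** $\Psi\ge c_0|\cdot|$ for some $c_0>0$. There are $P_n\in\mathcal L(H,V)$ converging strongly to the identity both on $H$ and on $V$, with $|B(P_nv)|\le C(1+|B(v)|)$ whenever $B(v)\in H$.

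Thus (A4) is no restriction when $p=2$. Condition (c) is part of the hypotheses of [SS]. In §8 we verify (b) for the $p$-Laplacian with $L^1$ dissipation.

Write $\operatorname{Var}_\Psi(k;[a,b])=\sup\sum_i\Psi(k(s_{i+1})-k(s_i))$, the supremum being over partitions of $[a,b]$. For a time change $t(s)$, the symbol $dt$ means $t'(s)\,ds$. Products with a vanishing velocity are zero.

**Theorem 1.** *Assume (A1)–(A4) and let $u_0\in V$. There exist a filtered probability space satisfying the usual conditions, a stopping time $S$, continuous martingales $M^j$, and continuous adapted processes $t(s)\in[0,T]$ and $u(s),k(s)\in V$ with the following properties. All the processes are constant after $S$, and $S$ and $\sup_s\|u(s)\|$ have moments of every order. Almost surely:*

**(i)** *$t$ is nondecreasing, $t(0)=0$, $t(S)=T$, $\langle M^i,M^j\rangle=\delta_{ij}t$, and*
$$u(s)=u_0+k(s)+\int_0^sG(t,u)\,dM,\qquad M=\sum_jM^je_j.$$

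**(ii)** *On the relatively open set $J=\{s\ge 0:\sigma(u(s))>0\}$, $t$ is locally constant and $k$ is locally Lipschitz in $H$. Almost everywhere on $J\cap[0,S]$, we have $k'\ne0$ and*
$$-B(u)\in\partial\Psi(k')+\sigma(u)\,k'/|k'|.$$

**(iii)** *Put $\nu(s)=\operatorname{Var}_\Psi(k;[0,s])$ and $\mu(s)=\nu(s)+\int_{J\cap[0,s]}\sigma(u)|k'|$. For all $s$, we have $t(s)+\mu(s)=s\wedge S$ and*
$$\Phi(u(s))+\mu(s)=\Phi(u_0)+\frac12\int_0^sq(t,u)\,dt+\int_0^sf(t,u)\,dM. \tag{2}$$

*In addition:*

**(iv)** *For almost every $s$, on the event $\{s\notin J\}$ we have $-B(u(s))\in K$ and*
$$\Big\langle-B(u(s)),\frac{k(s+h)-k(s)}h\Big\rangle\longrightarrow\nu'(s)\quad\text{in }L^1(\mathbb P)\text{ as }h\downarrow0.$$

Where $k$ is absolutely continuous in $H$ we have $\nu'=\Psi(k')$, and (iv) is exactly the inclusion $-B(u)\in\partial\Psi(k')$.

**Corollary 2.** *Suppose also that $\Psi\ge c_0|\cdot|$ with $c_0>0$. After a time change, there is a stopping time $\hat S$ with $\hat t(\hat S)=T$ such that, a.e. on $[0,\hat S]$,*
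$$\hat t'+|\hat k'|=1,\qquad -B(\hat u)\in\partial\big(\Psi+I_{\{|\cdot|\le1\}}\big)(\hat k').$$
*Here $I$ denotes the convex indicator function. Property (i) and identity (2) persist, with $\hat\mu=\int(-B(\hat u),\hat k')$. Both $\hat S$ and $\int_0^{\hat S}|B(\hat u)|$ have all moments. These conclusions hold in particular under the hypotheses of [SS].*

With $\hat u^d=u_0+\hat k$, this is [SS, Theorem 2.5], strengthened by continuity in $V$ and a pathwise energy identity. That theorem must be read up to the final arclength $\hat S$. Indeed, its normalization on the whole half-line would force infinite dissipation, contradicting its energy identity when $G=0$. We use no result of [SS].

Next, let $W$ be a cylindrical Wiener process. A *continuous solution* is an adapted process $u$ with paths in $C([0,T];V)$, stable at every time, such that $k=u-u_0-\int G\,dW$ satisfies
$$\Phi(u(t))+\operatorname{Var}_\Psi(k;[0,t])=\Phi(u_0)+\frac12\int_0^tq(r,u)\,dr+\int_0^tf(r,u)\,dW. \tag{3}$$

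**Theorem 3.** *Assume (A1)–(A4) with $\lambda=0$, and let $u_0$ be stable.*

*(a) A continuous solution exists on some filtered probability space.*

*(b) Suppose also that $p=2$ and $\Phi\in C^4(V)$, with derivatives bounded on bounded sets. Suppose that, for $v,v'$ in any bounded set and with $C$ depending on that set,*
$$|D^3\Phi(v)[w,w,y]|\le C\|w\|^2\Psi(y),\qquad \|G(t,v)-G(t,v')\|_\gamma\le C\|v-v'\|. \tag{4}$$
*Then continuous solutions are pathwise unique. For any given $W$, there is one adapted to the augmented filtration of $W$.*

The first condition in (4) holds for quadratic $\Phi$ and every $\Psi$. It also holds for $\Phi=\int\frac12|\nabla v|^2+\frac14v^4$ on $H_0^1$ of a bounded domain, with $L^1$ dissipation in dimension one and with $L^2$ dissipation in dimension at most three.

**Proposition 4.** *Let $\mathcal O\subset\mathbb R^d$ be nonempty, bounded and open. Take $H=L^2(\mathcal O)$, $V=H^1_0(\mathcal O)$, $\Phi=\frac12\int|\nabla v|^2$, $\Psi=\|\cdot\|_{L^1}$, $U=\mathbb R$ and $u_0=0$. There is $g\in V$ such that, for $G\equiv g$, the process $k$ of the unique continuous solution almost surely has infinite $H$-variation on every nontrivial interval.*

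In this example no reparametrization makes $k$ Lipschitz in $H$, as the formulation in [SS] would require.

## 3. Preliminaries

By (A2), $B$ is Lipschitz on bounded sets and has polynomial growth. Put $\tilde\Phi=\Phi+\frac\lambda2|\cdot|^2$, and define $\tilde B,\tilde Q,\tilde R$ from $\tilde\Phi$. Then
$$\tilde R(w,v)=R(w,v)+\tfrac\lambda2|w-v|^2\ge\tfrac cp\|w-v\|^p. \tag{5}$$
Thus $\tilde\Phi$ is convex, and $\Phi$ is weakly sequentially lower semicontinuous on $V$.

For each $\eta>0$,
$$|w|\le\eta\|w\|+C_\eta\Psi(w),\qquad w\in V. \tag{6}$$
Otherwise a sequence of unit vectors of $V$ would converge in $H$ to some $w$ with $|w|\ge\eta$ and $\Psi(w)=0$.

Since $\Psi$ is the support function of $K$,
$$\sigma(v)=\sup\{-\langle B(v),w\rangle-\Psi(w):w\in V,\ |w|\le1\}. \tag{7}$$
In particular, $\sigma$ is lower semicontinuous on $V$.

**Lemma 5.** *(A4a) implies (A4b).*

*Proof.* Squaring (6) gives (N). It suffices to prove (E) for $\tilde\Phi$, along a subsequence on which $\tau_n^{-2}\tilde R(v+\tau_ny_n,v)$ is bounded. By (5), $y_n\rightharpoonup y$ in $V$. Convexity gives
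$$\frac{\tilde R(v+\tau_ny_n,v)}{\tau_n^2}\ge\frac{\tilde R(v+\tau_ny,v)}{\tau_n^2}+\Big\langle\frac{\tilde B(v+\tau_ny)-\tilde B(v)}{\tau_n},y_n-y\Big\rangle.$$
The first term on the right tends to $\frac12D^2\tilde\Phi(v)[y,y]$. The second tends to zero because the difference quotient converges strongly in $V^*$. ∎

**Lemma 6.** *For $\ell\ge2$ and progressive $\gamma(U,V)$-valued $\Gamma$,*
$$\mathbb E\sup_{t\le T}\Big\|\int_0^t\Gamma\,dW\Big\|^\ell\le C_\ell\,\mathbb E\Big(\int_0^T\|\Gamma\|_\gamma^2\Big)^{\ell/2}.$$

*Proof.* This inequality holds in every space having an equivalent norm with modulus of smoothness of power type 2 [O]. We construct such a norm, following an idea in [FWZ].

The function $F(v)=\tilde R(v,0)+\tilde R(-v,0)$ is even, convex and coercive. It vanishes at $0$, and $F'$ is Lipschitz on bounded sets. The gauge $\mathsf n$ of $\{F\le1\}$ is an equivalent norm, and $\mathsf n\le\max(1,F)$.

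If $\mathsf n(v)=1$, then $F(v)=1$ and $\langle F'(v),v\rangle\ge1$. For small $w$, put $a=\langle F'(v),w\rangle/\langle F'(v),v\rangle$ and write $v+w=(1+a)(v+w')$. Then $\langle F'(v),w'\rangle=0$ and $\|w'\|\le C\|w\|$. Hence $\mathsf n(v+w)\le(1+a)(1+C\|w\|^2)$. Adding the same bound for $-w$ gives
$$\mathsf n(v+w)+\mathsf n(v-w)\le2+2C\|w\|^2.\qquad∎$$

**Lemma 7.** *Let $w:[a,b]\to V$ be Lipschitz in $H$, with $\int_a^b\sigma(w)|w'|<\infty$. Then $\Phi(w)$ is absolutely continuous, and a.e.*
$$-\Phi(w)'=(-B(w),w')\le\Psi(w')+\sigma(w)|w'|.$$

*Proof.* Extended by $+\infty$, $\Phi$ is lower semicontinuous and $(-\lambda)$-convex on $H$. The local slope of such a functional is a strong upper gradient [AGS, Corollary 2.4.10]. By (5), this slope is at most $|B|\le\sigma+C$. Applying this to the arclength parametrization of $w$ and changing variables back gives
$$|\Phi(w(s'))-\Phi(w(s))|\le\int_s^{s'}(\sigma(w)+C)|w'|.$$
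So $\Phi(w)$ is absolutely continuous, with derivative zero a.e. on $\{w'=0\}$. At almost every other point $B(w)\in H$, and (5), used for right and left increments, identifies the derivative. ∎

## 4. Approximation

Write $z=(t,v)$. Since $G$ need not be continuous into $\gamma(U,V)$, we first approximate it in a way that controls $q$.

**Lemma 8.** *There are increasing finite-dimensional spaces $V_n\ni u_0$ with dense union in $V$, and continuous maps $G_n:[0,T]\times V\to\gamma(U,V_n)$, each vanishing on all but finitely many $e_j$, with the following properties. The functions $G_n$, $q_n=Q(v,G_n)$ and $f_n=G_n^*B(v)$ satisfy the bounds in (A3) uniformly in $n$. If $z_n\to z$, then*
$$|G_n(z_n)-G(z)|_{HS}\to0,\qquad f_n(z_n)\to f(z),\qquad\limsup_n q_n(z_n)\le q(z). \tag{8}$$

*Proof.* Choose a dense sequence $(\Gamma_i)_{i\ge0}$ in $\gamma(U,V)$, with $\Gamma_0=0$ and each $\Gamma_i$ vanishing on all but finitely many $e_j$. Choose $V_n$ to contain the ranges of $\Gamma_0,\dots,\Gamma_n$. The functions
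$$\Lambda(v,\Gamma)=\frac{\|\Gamma\|_\gamma}{(1+\|v\|)^\kappa}+\frac{|\Gamma|_{HS}^2+\tilde Q(v,\Gamma)+|\Gamma^*B(v)|_U}{1+\Phi(v)},$$
$$\operatorname{err}(z,\Gamma)=|\Gamma-G(z)|_{HS}+\big(\tilde Q(v,\Gamma)-\tilde Q(v,G(z))\big)^+$$
are nonnegative, continuous, and convex in $\Gamma$. Fix $C_0>\sup_z\Lambda(v,G(z))$ and set
$$G_n(z)=\frac{\sum_{i\le n}w_{n,i}(z)\Gamma_i}{\sum_{i\le n}w_{n,i}(z)},\qquad w_{n,i}(z)=2^{-i}\big(C_0-\Lambda(v,\Gamma_i)\big)^+e^{-n\operatorname{err}(z,\Gamma_i)}.$$
Here $w_{n,0}>0$. Convexity gives $\Lambda(v,G_n(z))\le C_0$, which yields the uniform bounds.

Let $z_n\to z$ and $\eta>0$. Some $\Gamma_i$ has $\Lambda(v,\Gamma_i)<C_0$ and $\operatorname{err}(z,\Gamma_i)<\eta$. So the denominator at $z_n$ is eventually at least $c_\eta e^{-n\eta}$, with $c_\eta>0$. For large $n$ and $x\ge2\eta$, we have $xe^{-nx}\le2\eta e^{-2n\eta}$. Convexity therefore gives
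$$\operatorname{err}(z_n,G_n(z_n))\le2\eta+C_\eta e^{-n\eta}.$$
This proves the first and third assertions of (8).

It follows that $G_n(z_n)^*\xi\to G(z)^*\xi$ for $\xi\in H$. By density and boundedness, this extends to $\xi\in V^*$. Since $B$ is continuous, the second assertion follows. The same argument shows that $f$ is continuous. ∎

Define $\sigma_n$ by (7) with $w$ restricted to $V_n$.

**Lemma 9.** *Suppose that, along a subsequence, $v_n\in V_n$, $v_n\rightharpoonup v$ in $V$ and $\sigma_n(v_n)\le L$. Then, along that subsequence, $v_n\to v$ in $V$. Moreover $\sigma(v)\le L$.*

*Proof.* Choose $w_n\in V_n$ with $w_n\to v$ in $V$. Then
$$\langle B(v_n),v_n-w_n\rangle\le\Psi(w_n-v_n)+L|w_n-v_n|\to0,$$
and $\langle B(w_n),v_n-w_n\rangle\to0$. So (A2) gives strong convergence. Now pass to the limit in $-\langle B(v_n),w\rangle\le\Psi(w)+L|w|$ for $w\in\bigcup_nV_n$, and use density. ∎

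**The viscous equations.** Give $V_n$ the scalar product of $H$. Let $\zeta_n(v)\in V_n$ represent $-B(v)|_{V_n}$, and let $\pi_n$ be the projection onto $\partial(\Psi|_{V_n})(0)$. Consider in $V_n$
$$\bar u_n=u_0+\bar k_n+\bar m_n,\qquad \bar k_n(t)=n\int_0^t(\zeta_n-\pi_n\zeta_n)(\bar u_n)\,dr,\qquad\bar m_n(t)=\int_0^tG_n(r,\bar u_n)\,dW_n.$$
This is a Galerkin version of (1) with viscosity $1/n$. Bars indicate physical time. The coefficients are continuous, so a weak solution exists up to explosion [IW, Chapter IV, §2].

The projection property gives $|\bar k_n'|=n\sigma_n(\bar u_n)$ and
$$\bar\mu_n':=-\langle B(\bar u_n),\bar k_n'\rangle=\Psi(\bar k_n')+\sigma_n(\bar u_n)|\bar k_n'|,\qquad\bar\mu_n(0)=0.$$
Since $\Phi|_{V_n}$ is $C^2$, Itô's formula gives
$$\Phi(\bar u_n)+\bar\mu_n=\Phi(u_0)+\tfrac12\bar I_n+\bar N_n,\qquad \bar I_n=\int q_n\,dr,\quad\bar N_n=\int f_n\,dW_n. \tag{9}$$
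We have $|q_n|+|f_n|_U\le C(1+\Phi)$. Localization, the Burkholder–Davis–Gundy inequality and Gronwall's lemma therefore exclude explosion. They also bound every moment of $\sup\Phi(\bar u_n)+\bar\mu_n(T)$ uniformly in $n$.

Put $S_n=T+\bar\mu_n(T)$ and $L_n=S_n+\sup\|\bar u_n\|+\sup\|\bar m_n\|$. By Lemma 6,
$$\sup_n\mathbb EL_n^\ell<\infty\qquad(\ell\ge2). \tag{10}$$

**The time change.** Let $t_n(s)$ be the inverse of $t\mapsto t+\bar\mu_n(t)$, extended by $T$ for $s\ge S_n$. Each $t_n(s)$ is a stopping time. Removing a bar means composing with $t_n$, and $M_n=W_n\circ t_n$. Then
$$t_n+\mu_n=s\wedge S_n,\qquad\mu_n'=\Psi(k_n')+\sigma_n(u_n)|k_n'|\le1,\qquad\int_0^\infty\sigma_n(u_n)^2dt_n\le\frac{S_n}n. \tag{11}$$
Lemma 6, applied between $t_n(s)$ and $t_n(s+h)$, gives
$$\mathbb E\|m_n(s+h)-m_n(s)\|^\ell\le C_\ell h^{\ell/2}. \tag{12}$$

## 5. Passage to the limit

**Step 1: compactness.** The functions $t_n,\mu_n$ are 1-Lipschitz. By (6) and (11),
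$$|k_n(s+h)-k_n(s)|\le2\eta L_n+C_\eta h.$$
Together with (10) and the compact embedding, this makes $(t_n,\mu_n,k_n)$ tight in $C([0,\infty);\mathbb R^2\times H)$. By Kolmogorov's criterion and Lemma 6, $(\bar m_n,\bar I_n,\bar N_n,(W_n^j)_j)$ is tight in $C([0,T];H\times\mathbb R^2\times\mathbb R^{\mathbb N})$.

Pass to a subsequence and apply Skorokhod's representation theorem. We may then assume that these variables, together with $S_n$ and $L_n$, converge almost surely. Relations (9)–(12) depend only on laws, so they persist. Denote limits by dropping $n$, and put
$$m=\bar m\circ t,\quad I=\bar I\circ t,\quad N=\bar N\circ t,\quad M=W\circ t,\quad u=u_0+k+m.$$

The bounds (10) and (12) pass to the limit by Fatou's lemma. In particular, $m$ is continuous in $V$. Also $t+\mu=s\wedge S$, $t(S)=T$, the paths of $I$ are Lipschitz, and all the time-changed processes are constant after $S$. Jensen's inequality and (11) give $\Psi(k(b)-k(a))\le\mu(b)-\mu(a)$ for $a<b$. Thus $\nu=\operatorname{Var}_\Psi(k;[0,\cdot])$ is Lipschitz and $\nu'\le\mu'$. That $\mu$ has the form stated in (iii) remains to be proved.

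If $s_n\to s$, then $u_n(s_n)\rightharpoonup u(s)$ in $V$, and by (9),
$$\Phi(u_n(s_n))\to e(s):=\Phi(u_0)-\mu(s)+\tfrac12I(s)+N(s). \tag{13}$$
Steps 2 and 3 are pathwise.

**Step 2: intervals of instability.** Define the lower semicontinuous function
$$\underline\sigma(s)=\inf\{\liminf_n\sigma_n(u_n(s_n)):s_n\to s\}.$$
Lemma 9 gives $\sigma(u)\le\underline\sigma$. By compactness, if $\varphi<\underline\sigma$ on $[a,b]$ and $\varphi$ is continuous, then $\varphi<\sigma_n(u_n)$ on $[a,b]$ for large $n$.

Suppose $\underline\sigma>\delta>0$ on $[a,b]$. By (11), $t_n(b)-t_n(a)\to0$, and eventually $|k_n'|\le1/\delta$ there. So $t,m,I,N$ are constant on $[a,b]$, $k$ is $1/\delta$-Lipschitz in $H$, and $k_n'\rightharpoonup k'$ in $L^2(a,b;H)$.

For continuous $\varphi$ with $0\le\varphi<\underline\sigma$, weak lower semicontinuity gives $\int_a^b(\Psi(k')+\varphi|k'|)\le\mu(b)-\mu(a)$. Letting $\varphi\uparrow\underline\sigma$ yields
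$$\int_a^b\big(\Psi(k')+\sigma(u)|k'|\big)\le\mu(b)-\mu(a). \tag{14}$$

**Step 3: strong convergence.** We claim that $e=\Phi(u)$. Lower semicontinuity gives $e\ge\Phi(u)$. Equality holds at $0$. By Lemma 9 and (13), it also holds wherever $\underline\sigma\le1$.

For any other $s$, let $a<s$ be the left endpoint of the component of $\{\underline\sigma>1\}$ containing $s$. Then $e(a)=\Phi(u(a))$. By continuity and monotone convergence, the conclusions of Step 2 for the limit processes extend to $[a,s]$. Lemma 7 gives
$$\Phi(u(a))-\Phi(u(s))\le\mu(s)-\mu(a)=e(a)-e(s).$$
This proves the claim, so
$$\Phi(u)+\mu=\Phi(u_0)+\tfrac12I+N. \tag{15}$$

If $s_n\to s$, we now have $R(u_n(s_n),u(s))\to0$. By (5), $u_n(s_n)\to u(s)$ in $V$. Therefore $u$ is continuous in $V$ and $u_n\to u$ locally uniformly in $V$. In particular, $k$ is continuous in $V$ and $J$ is relatively open.

By (8), $G_n(t_n,u_n)$ and $f_n(t_n,u_n)$ converge locally uniformly, in $|\cdot|_{HS}$ and in $U$ respectively. Also $(q_n(t_n,u_n)-q(t,u))^+\to0$ locally uniformly. Hence
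$$dI\le q(t,u)\,dt. \tag{16}$$

**Step 4: the martingales.** We identify the stochastic integrals through their brackets, as in [BO]. Take the usual augmentation of the filtration generated by $Z=(t,\mu,k,m,I,N,M)$. Since $\{S<s\}=\{t(s)+\mu(s)<s\}$, $S$ is a stopping time.

Let $(Y_n,\phi_n)$ be either $(N_n,f_n)$ or $((m_n,x),G_n^*x)$ with $x\in H$. By optional stopping, the following are martingales:
$$M_n^j,\quad M_n^iM_n^j-\delta_{ij}t_n,\quad Y_n,\quad Y_n^2-\int|\phi_n|_U^2\,dt_n,\quad Y_nM_n^j-\int(\phi_n,e_j)\,dt_n.$$
They converge almost surely, and they are uniformly integrable by (10). Testing increments against bounded continuous functions of the past of $Z_n$ shows that the limits are martingales. By continuity, they remain so after augmentation.

Consequently $Y-\sum_{j\le l}\int(\phi,e_j)\,dM^j$ has bracket $\int\sum_{j>l}(\phi,e_j)^2dt$, which tends to zero as $l\to\infty$. Thus
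$$m=\int G(t,u)\,dM,\qquad N=\int f(t,u)\,dM.$$
This proves (i).

**Step 5: jumps.** Step 2 applies to every compact interval in $J$. There, (15), Lemma 7 and (14) give
$$\mu'=(-B(u),k')\le\Psi(k')+\sigma(u)|k'|\le\mu'.$$
So a.e. on $J$,
$$\mu'=\nu'+\sigma(u)|k'|,\qquad I'=0=q(t,u)t'. \tag{17}$$

On $J\cap[0,S]$ we have $\mu'=1$ a.e. Hence $k'\ne0$ and $B(u)\in H$ a.e. there. Let $\xi$ be the projection of $-B(u)$ onto $K$. Equality above forces $(\xi,k')=\Psi(k')$ and $-B(u)-\xi=\sigma(u)k'/|k'|$. This proves (ii).

## 6. The energy identity on the stable set

By (15) and (17), Theorem 1 follows once we prove (iv) and
$$\mu'=\nu',\qquad I'=q(t,u)t'\qquad\text{a.e. outside }J. \tag{18}$$

### Cases (A4a) and (A4b)

By Lemma 5 we may assume (N) and (E). Fix $s>0$ at which $t,\mu,\nu,I$ are almost surely differentiable. By Fubini's theorem, almost every $s$ qualifies. Put
$$\Omega_s=\{s\notin J\}\in\mathcal F_s,\qquad\mathbb E^*X=\mathbb E[1_{\Omega_s}X],\qquad\Delta X=X(s+h)-X(s),$$
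and write $v=u(s)$ and $R_h=R(u(s+h),v)$ for $0<h\le1$.

Identity (15) can be rearranged as
$$R_h+A_1+A_2+A_3=\frac12\int_s^{s+h}q\,dt+\Delta N-\langle B(v),\Delta m\rangle,$$
where
$$A_1=\Delta\nu+\langle B(v),\Delta k\rangle,\qquad A_2=\Delta\mu-\Delta\nu,\qquad A_3=\frac12\Big(\int_s^{s+h}q\,dt-\Delta I\Big).$$
All three are nonnegative on $\Omega_s$: the first by stability, the second because $\nu'\le\mu'$, and the third by (16).

The process $m$ is a square-integrable martingale in $V$, by Step 4 and (12). So the last two terms on the right have conditional mean zero. Dominated convergence gives
$$\lim_{h\downarrow0}h^{-1}\mathbb E^*(R_h+A_1+A_2+A_3)=\tfrac12\mathbb E^*[q(t(s),v)t'(s)]. \tag{19}$$
We show that $R_h$ alone accounts for the right side.

**The increment of $k$ is negligible in $H$.** By (19), $\mathbb E^*R_h\le Ch$ for small $h$. Then (5) and (12) give
$$\mathbb E^*\|\Delta k\|^p\le Ch+C\,\mathbb E^*|\Delta k|^2.$$
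Since $\Psi(\Delta k)\le h$, condition (N) gives, for any $\eta>0$ and all small $h$,
$$\mathbb E^*|\Delta k|^2\le C\eta\big(h+\mathbb E^*|\Delta k|^2\big).$$
Hence
$$\mathbb E^*|\Delta k|^2=o(h). \tag{20}$$

**The rescaled increment of $u$ is asymptotically Gaussian.** Put
$$y_h=h^{-1/2}\Delta u,\qquad\xi_j^h=h^{-1/2}\Delta M^j,\qquad g_j=G(t(s),v)e_j.$$
By (20), Itô's isometry and the continuity of $G(t,u)$,
$$\mathbb E^*\Big|y_h-\sum_jg_j\xi_j^h\Big|^2\to0,\qquad\mathbb E^*|y_h|^2\to\mathbb E^*\Big[t'(s)\sum_j|g_j|^2\Big]. \tag{21}$$
Take any sequence $h\downarrow0$. Along a subsequence, the first convergence also holds for the conditional expectations given $\mathcal F_s$, almost surely on $\Omega_s$.

Let $(a_j)$ be a finitely supported rational sequence. Since $\Delta t\le h$, the associated complex exponential martingale is bounded, and
$$\mathbb E\Big[\exp\Big(i\sum_ja_j\xi_j^h+\frac{\Delta t}{2h}\sum_ja_j^2\Big)\Bigm|\mathcal F_s\Big]=1.$$
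The ratio $\Delta t/h$ converges boundedly to $t'(s)$, which is $\mathcal F_s$-measurable. So the conditional characteristic functions of $(\xi_j^h)$ converge almost surely, at all such $(a_j)$, to $\exp(-\frac12t'(s)\sum_j a_j^2)$. Moreover,
$$\mathbb E[(\xi_j^h)^2\mid\mathcal F_s]\le1,\qquad\mathbb E\Big[\Big|\sum_{j>l}g_j\xi_j^h\Big|^2\Bigm|\mathcal F_s\Big]\le\sum_{j>l}|g_j|^2.$$
Therefore, for almost every $\omega\in\Omega_s$, the regular conditional law of $y_h$ converges weakly, as a measure on $H$, to the law of
$$Y=\sqrt{t'(s,\omega)}\sum_j\gamma_jg_j(\omega).$$
All these laws are concentrated on $V$.

**Lower bound for the remainder.** Fix such an $\omega$, so that $v$ is a fixed stable point. Represent these laws by random variables converging almost surely in $H$. Condition (E) also holds for $\tilde\Phi$, and $\tilde R\ge0$. Fatou's lemma gives
$$\liminf_h\mathbb E\big[h^{-1}R_h+\tfrac\lambda2|y_h|^2\bigm|\mathcal F_s\big]\ge\tfrac12t'(s)\Big(q(t(s),v)+\lambda\sum_j|g_j|^2\Big).$$
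Apply Fatou's lemma again on $\Omega_s$, and subtract $\lambda/2$ times the second limit in (21). This gives
$$\liminf_hh^{-1}\mathbb E^*R_h\ge\tfrac12\mathbb E^*[q(t(s),v)t'(s)].$$

The original sequence was arbitrary. Comparing with (19), we get $h^{-1}\mathbb E^*A_i\to0$ for $i=1,2,3$. For $A_1$ this is (iv). For $A_2$ and $A_3$ it gives (18).

### Case (A4c)

Here we regularize as in [SS]. The process $k$ is Lipschitz in $H$. By (17) and the boundedness of $K$, we have $|B(u)||k'|\le C$ a.e.

Let $\Pi_l$ be finite-rank orthogonal projections increasing to the identity of $H$. For $P=P_n\Pi_l$, the finite-dimensional Itô formula gives
$$\Phi(Pu)=\Phi(Pu_0)+\int\langle B(Pu),Pk'\rangle\,ds+\frac12\int Q(Pu,PG)\,dt+\int(PG)^*B(Pu)\,dM.$$
Letting $l\to\infty$ gives the same formula for $P=P_n$.

The $P_n$ are uniformly bounded on $H$ and on $V$. Pointwise, $P_nu\to u$ in $V$, $P_nG\to G$ in $\gamma(U,V)$, and $P_nk'\to k'$ in $H$. Almost everywhere on $\{k'\ne0\}$, $B(P_nu)$ is bounded in $H$ by $C(1+|B(u)|)$ and converges in $V^*$. So it converges weakly in $H$ to $B(u)$. Dominated convergence now gives the formula with $P$ equal to the identity.

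Comparing with (15), and using $\nu'=\Psi(k')$, we obtain
$$[\mu'-\nu']+[\Psi(k')+(B(u),k')]+\tfrac12[qt'-I']=0\quad\text{a.e.}$$
Outside $J$ each bracket is nonnegative, so each vanishes. This gives (18), and (iv) follows by bounded convergence. Theorem 1 is proved. ∎

### Proof of Corollary 2

Since $\Psi\ge c_0|\cdot|$, $k$ is Lipschitz in $H$. By (ii)–(iv), $\mu'=(-B(u),k')$ a.e., and $-B(u)\in\partial\Psi(k')$ a.e. outside $J$.

Put $\tau(s)=t(s)+\int_0^s|k'|$ and $\hat S=\tau(S)\le CS$. By (iii), $\tau'>0$ a.e. on $[0,S]$. Its inverse, extended by $S$, is therefore an absolutely continuous family of stopping times. Compose the processes and the filtration with it. This preserves (i) and (2), and gives $\hat t'+|\hat k'|=1$ a.e. on $[0,\hat S]$.

On jumps $|\hat k'|=1$, so $\sigma(\hat u)\hat k'$ lies in the normal cone of the unit ball at $\hat k'$. This gives the inclusion. Also
$$\int_0^{\hat S}|B(\hat u)|\le C\hat S+\int_J\sigma(u)|k'|\le CS.$$

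Finally, consider the hypotheses of [SS], reading their $\mathcal L^2(U,V)$ as $\gamma(U,V)$ when $V$ is not Hilbert. Their Assumptions A and B give (A1), (A2) and (A4c), together with
$$\|v\|^p\le C(1+\Phi(v)),\qquad\|B(v)\|_{V^*}\le C(1+\|v\|^{p-1}).$$
Their Assumption G gives continuity of $G$ in $|\cdot|_{HS}$ and $\|G\|_\gamma\le C(1+\|v\|)$. It also says that the Itô correction $q$, their $\operatorname{Tr}L$, is continuous and bounded in absolute value by $C(1+\|v\|^p)$. These imply (A3). ∎

## 7. Convex energies: proof of Theorem 3

**(a)** Take the solution from Theorem 1. Suppose $a<b\le S$, $a\notin J$ and $t(a)=t(b)$. The stochastic integrals are constant on $[a,b]$. So (2) and stability give
$$R(u(b),u(a))\le-(\mu(b)-\mu(a))+\Psi(k(b)-k(a))\le0.$$
Since $\lambda=0$, (5) gives $u(b)=u(a)$, and then $\mu(b)=\mu(a)$. This contradicts $t+\mu=s$ on $[0,S]$.

If $J$ were nonempty, the left endpoint of a component would be such an $a$, because $0\notin J$ and $u$ is constant after $S$. So $J$ is empty and $t$ is strictly increasing on $[0,S]$. Compose with $t^{-1}$. By Lévy's theorem $M\circ t^{-1}$ is a cylindrical Wiener process, and (2) becomes (3).

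**(b)** The form $D^2\Phi(0)$ is an equivalent scalar product on $V$, so we regard $V$ as a Hilbert space. For a continuous solution, $m=\int G\,dW$ is then a continuous local martingale in $V$. Write $\nu(t)=\operatorname{Var}_\Psi(k;[0,t])$, which is continuous by (3).

Below, sums run over uniform partitions of a fixed interval $[a,b]$, and $u_i$ is the value at the $i$-th point. Limits are in probability as the mesh tends to zero.

*Step 1. Every continuous solution satisfies*
$$\sum\|\Delta_ik\|^2\to0,\qquad\rho:=\nu(b)-\nu(a)+\sum\langle B(u_i),\Delta_ik\rangle\to0. \tag{22}$$

Stability gives $\rho\ge0$. By (3) and the convergence of Itô sums,
$$\sum R(u_{i+1},u_i)+\rho\to\frac12\int_a^bq\,dr. \tag{23}$$
By (5), $\sum\|\Delta_iu\|^2$ is bounded in probability, and hence so is $\sum\|\Delta_ik\|^2$. Since $\sum\Psi(\Delta_ik)^2\to0$, (6) gives $\sum|\Delta_ik|^2\to0$.

Put $A=D^2\Phi(u)$. We claim that $\sum\langle A_i\Delta_im,\Delta_ik\rangle\to0$. Let $\Pi$ and $\Pi'$ be finite-rank orthogonal projections in $V$ and $V^*$, with the range of $\Pi'$ contained in $H$. Split
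$$A=\Pi'A\Pi+(1-\Pi')A\Pi+A(1-\Pi)$$
and apply the Cauchy–Schwarz inequality to each part.

- The first contribution tends to zero because $\sum|\Delta_ik|^2\to0$.
- The third is arbitrarily small for large $\Pi$, because $\sum\|(1-\Pi)\Delta_im\|^2\to\int_a^b\|(1-\Pi)G\|_\gamma^2$.
- For fixed $\Pi$, the second is arbitrarily small for large $\Pi'$, because $\sup_t\|(1-\Pi')A(t)\Pi\|\to0$ as $\Pi'\uparrow1$.

This proves the claim. Taylor's formula now gives
$$\sum R(u_{i+1},u_i)=\frac12\int_a^bq\,dr+\frac12\sum\langle A_i\Delta_ik,\Delta_ik\rangle+o(1).$$
Since $A$ is uniformly coercive, comparison with (23) proves (22).

*Step 2.* Let $u^1,u^2$ be continuous solutions with the same $W$ and $u_0$. Stop them when either leaves a large ball. As in Mielke and Theil [MT], use
$$\Theta(v_1,v_2)=\langle B(v_1)-B(v_2),w\rangle\ge c\|w\|^2,\qquad w=v_1-v_2.$$
We have
$$\partial_1\Theta[y]=2\langle B(v_1)-B(v_2),y\rangle+\langle B(v_2)-B(v_1)+D^2\Phi(v_1)w,y\rangle.$$
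If $v_2$ is stable, (4) therefore gives
$$\partial_1\Theta[y]\le2\big(\langle B(v_1),y\rangle+\Psi(y)\big)+C\|w\|^2\Psi(y). \tag{24}$$
The symmetric bound holds for $\partial_2\Theta$. Also $\Theta=\int_0^1D^2\Phi(v_2+\theta w)[w,w]\,d\theta$, so for $g=(g_1,g_2)$,
$$|D^2\Theta[g,g]|\le C\big(\|g_1-g_2\|^2+\|w\|^2(\|g_1\|^2+\|g_2\|^2)\big). \tag{25}$$

Expand the increments of $X=\Theta(u^1,u^2)$ to second order along the partitions. By (22), the second-order terms containing $\Delta k^1$ or $\Delta k^2$ vanish in the limit, as do the remainders. Use (22) and (24) for the first-order terms in $k^1,k^2$. Use (4) and (25) for the quadratic martingale terms. We obtain
$$X(b)-X(a)\le C\int_a^bX\,d\alpha+\mathcal N(b)-\mathcal N(a),\qquad\alpha=t+\nu^1+\nu^2,$$
where $\mathcal N=\int\partial_1\Theta\,dm^1+\int\partial_2\Theta\,dm^2$ is a local martingale.

By continuity, this holds simultaneously for all $a<b$ before the stopping time. Thus the stopped process $e^{-C\alpha}X$ is a nonnegative local supermartingale starting at zero, so it vanishes. Enlarging the ball proves pathwise uniqueness.

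Weak existence and pathwise uniqueness imply strong existence, by Kurtz's form of the Yamada–Watanabe theorem [K]. That theorem allows arbitrary constraints on the joint law of $(u,W)$ in Polish spaces, so it applies to stability and (3). ∎

## 8. The $L^1$ model

### Verification of the hypotheses

Let $\mathcal O\subset\mathbb R^d$ be bounded and open, and let $p\ge2$ be such that $V=W_0^{1,p}(\mathcal O)\subset L^4(\mathcal O)$. Take $H=L^2(\mathcal O)$ and
$$\Psi(w)=\int|w|,\qquad\Phi(v)=\int\frac1p|\nabla v|^p+\frac14(v^2-1)^2,\qquad G(v)e_j=g_j+a_jv,$$
where $\sum_j(\|g_j\|^2+\|a_j\|_{W^{1,\infty}}^2)<\infty$.

Conditions (A1)–(A3) hold with $\lambda=1$. This follows from Hölder's inequality, the strong monotonicity of $-\Delta_p$, and the type 2 bound $\|\Gamma\|_\gamma^2\le C\sum_j\|\Gamma e_j\|^2$. For $p=2$ nothing more is needed. For $p>2$ we check (A4b).

*Condition (N).* Combine the scalar inequality $x^2\le\eta|x|+C_\eta|x|^p$ with Ehrling's inequality for $V\Subset L^p\subset L^1$. This gives
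$$\|w\|_{L^2}^2\le\eta\Psi(w)+\eta\|w\|^p+C_\eta'\Psi(w)^p,$$
which implies (N).

*Condition (E).* A stable $v$ satisfies $|-\Delta_pv+v^3-v|\le1$ a.e. Testing with $(v-2)^+$ and $(-v-2)^+$ gives $\|v\|_\infty\le2$. So $\Delta_pv$ is bounded, and hence $\nabla v$ is continuous in $\mathcal O$ [T].

The quadratic part of the remainder converges. The quartic part satisfies the required lower bound by Fatou's lemma. For the gradient part, the remainder of $\phi(\xi)=|\xi|^p/p$ satisfies
$$R_\phi(\xi+\zeta,\xi)\ge c_p|\xi|^{p-2}|\zeta|^2.$$
We may assume that the rescaled remainders are bounded. Then $\nabla y_n\rightharpoonup\nabla y$ in $L^2(\mathcal O')$ for every open $\mathcal O'\Subset\{\nabla v\ne0\}$.

Apply the convexity inequality from Lemma 5 to $\phi$, pointwise on $E=\mathcal O'\cap\{|\nabla y|\le L\}$. The difference quotients converge uniformly there. Since $R_\phi\ge0$, the lower limit of the gradient part is at least $\frac12\int_E\phi''(\nabla v)[\nabla y,\nabla y]$. Let $E$ exhaust $\{\nabla v\ne0\}$. Since $\phi''(0)=0$, (E) follows.

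Thus Theorem 1 solves
$$du=dk+G(u)\,dW,\qquad\operatorname{Sign}(\dot k)-\Delta_pu+u^3-u\ni0$$
for every $u_0\in W_0^{1,p}(\mathcal O)$.

### Proof of Proposition 4

Theorem 3 gives existence and uniqueness. Assume $0\in\mathcal O$, and choose $\alpha\ne0$ with $1-d/2<\alpha<1-d/4$. The lower bound on $\alpha$ lets us choose $g\in H_0^1$ equal to $|x|^\alpha$ near $0$.

The function $|x|^\alpha$ is not harmonic, so there is $\chi\in C_c^\infty(\mathbb R^d)$ with $\int|x|^\alpha\Delta\chi>0$. For small $r$, put $\phi_r=\Delta[\chi(\cdot/r)]$. Stability means $\|\Delta u(t)\|_\infty\le1$. Scaling gives positive constants $c_i$ with
$$\|\phi_r\|_{L^2}=c_1r^{d/2-2},\qquad(g,\phi_r)=c_2r^{\alpha+d-2}=:\beta_r,\qquad|(u(t),\phi_r)|\le c_3r^d=:\delta_r.$$

Fix $a<b$ and use a grid in $[a,b]$ of mesh $(\delta_r/\beta_r)^2$, which tends to zero with $r$. Since $(k,\phi_r)=(u,\phi_r)-\beta_rW$,
$$\|\phi_r\|_{L^2}\operatorname{Var}_H(k;[a,b])\ge\sum_i(\beta_r|\Delta_iW|-2\delta_r)^+.$$
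The right side has the law of $\delta_r\sum_i(|\gamma_i|-2)^+$, with asymptotically $(b-a)(\beta_r/\delta_r)^2$ terms. By the law of large numbers, with probability tending to one,
$$\operatorname{Var}_H(k;[a,b])\ge c_4(b-a)\frac{\beta_r^2}{\delta_r\|\phi_r\|_{L^2}}=c_5(b-a)\,r^{2\alpha+d/2-2}.$$
The exponent is negative, so the variation is almost surely infinite. Taking rational $a,b$ completes the proof. ∎
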